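# Sharp empirical approximation of $p$-th moments in uniformly convex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai, Kosov and Murasko showed that $C(p,R)\frac HM(\varepsilon^{-p}+\varepsilon^{-2}\log 2N)$ independent samples approximate $p$-th moments uniformly on the unit ball of an $N$-dimensional $p$-convex space, $p>2$. We prove that $C_p\frac{H}{RM}(\varepsilon^{-\sigma}+\varepsilon^{-2}\Lambda)$ samples suffice for every $\sigma$-convex norm with $2\le\sigma\le p$. Here $\Lambda\le p\log(e\min\{N,H/M\})$, and $\Lambda$ is bounded whenever some moment of order greater than $p$ is bounded. The estimate is sharp jointly in $R$, $H/M$, $\varepsilon$ and $\Lambda$. We also show that for $p>2$ the $(p,\infty)$ Nikolskii inequality does not give equal-weight discretization with $O(N)$ points, however the points are chosen.

## 1. Results

Let $\xi_1,\dots,\xi_m$ be independent samples from a probability space $(\Omega,\mu)$. Let $(X,\|\cdot\|)$ be a real normed space of bounded measurable functions, and let $F$ be a subset of its unit ball. We take $F$ countable; separable sets follow by density. Fix $2\le\sigma\le p<\infty$ and assume
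$$\|f\|_\infty^p\le H\|f\|^p\quad(f\in X),\qquad \int|f|^p\,d\mu\le M\quad(f\in F).\tag{1}$$
We study
$$Z=\sup_{f\in F}\Big|\frac1m\sum_{i=1}^m|f(\xi_i)|^p-\int|f|^p\,d\mu\Big|.$$

As in [1], the norm is *$\sigma$-convex with constant $R$* if
$$\Big\|\frac{f+g}2\Big\|\le\max\{\|f\|,\|g\|\}-R\|f-g\|^\sigma\qquad(\|f\|,\|g\|\le1).\tag{2}$$
We use the homogeneous form
$$\Big\|\frac{f+g}2\Big\|^\sigma+\frac1\kappa\Big\|\frac{f-g}2\Big\|^\sigma\le\frac{\|f\|^\sigma+\|g\|^\sigma}2.\tag{3}$$
Section 2 shows that these conditions are equivalent, with $\kappa\asymp1/R$. Throughout, implicit constants depend only on $p$, and logarithms are natural.

### Previous results

The main theorem of Dai, Kosov and Murasko [1], which improves [2], treats $\sigma=p>2$, $\dim X=N$, and $F$ the whole unit ball. It gives $Z\le\varepsilon M$ with probability at least $1-\exp(-c(p)m\varepsilon^2M/H)$ when
$$m\ge C(p,R)\frac HM\big(\varepsilon^{-p}+\varepsilon^{-2}\log 2N\big).\tag{4}$$
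The dependence on $R$ is not quantified.

For convex bodies inside a Euclidean ball, with $H$ computed for that ball, Kosov [3] improved a theorem of Guédon and Rudelson [4] to sample size of order $\varepsilon^{-2}\frac HM\log\frac{2H}{M\varepsilon}$. The case $p=\sigma=2$ was treated in [5], with a factor $\log m$ and a higher power of $\kappa$. Results on heavy tails, restricted isometries and deterministic points are recalled below.

### The main theorem

Let $\Phi(x)=\sup_{f\in F}|f(x)|$. Call $\Lambda\ge1$ *admissible* if at least one of the following holds:
$$\text{(i)}\ \int\Phi^p\,d\mu\le e^\Lambda M,\qquad\qquad \text{(ii)}\ \sup_{f\in F}\int\big(|f|^p/M\big)^{1+1/\Lambda}d\mu\le e.$$

**Theorem 1.** Assume (1) and (3), let $\Lambda$ be admissible, and put $\alpha=\kappa H/(mM)$. Then
$$\mathbb EZ\le C_pM\big(\alpha^{1/\sigma}+\sqrt{\alpha\Lambda}+\alpha\Lambda\big).\tag{5}$$
Consequently, if $0<\varepsilon<1$ and
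$$m\ge C_p\,\frac{\kappa H}{M}\big(\varepsilon^{-\sigma}+\varepsilon^{-2}\Lambda\big),\tag{6}$$
then $Z\le\varepsilon M$ with probability at least $1-\exp(-m\varepsilon^2M/(25H))$.

Each of the following values of $\Lambda$ is admissible:

- $\log(eH/M)$, if $H\ge M$;
- $p\log(eN)$, if $\dim X=N$;
- $\frac r{r-p}\log(e\Gamma)$, if $p<r<\infty$, $\Gamma\ge1$ and $\sup_{f\in F}\|f\|_{L_r}^p\le\Gamma M$.

Theorem 1 contains (4) and improves it in four ways.

1. The constant $C(p,R)$ becomes $C_p/R$, which is optimal.
2. The logarithm disappears under any moment bound of order $r>p$.
3. The term $\varepsilon^{-p}$ becomes $\varepsilon^{-\sigma}$. For subsets of a Euclidean ball, this removes both the $\varepsilon^{-p}$ of [1] and the $\log(1/\varepsilon)$ of [3].
4. It covers $p=2$, infinite dimension, and arbitrary subsets $F$, with $M$ computed on $F$ only.

**Theorem 2 (sharpness).** Let $\kappa\ge2$, $1\le\Lambda\le\log(H/M)$ and $\alpha\Lambda\le1/12$. There are $\Omega,\mu,X,F$ satisfying (1), (3) and (i) for which
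$$\mathbb EZ\ge c_pM\big(\alpha^{1/\sigma}+\sqrt{\alpha\Lambda}\big).$$

### Two consequences

**Corollary 3 (heavy tails).** Let $2\le p<r<\infty$. Let $Y_i$ be independent copies of a random vector $Y\in\mathbb R^n$ with $\mathbb E|\langle Y,y\rangle|^r\le1$ for $|y|\le1$. Put $\delta=\frac r{r-p}\cdot\frac1m\mathbb E\max_{i\le m}|Y_i|^p$. Then
$$\mathbb E\sup_{|y|\le1}\Big|\frac1m\sum_{i=1}^m|\langle Y_i,y\rangle|^p-\mathbb E|\langle Y,y\rangle|^p\Big|\le C_p(\sqrt\delta+\delta).$$

Thus, if $|Y|\le K\sqrt n$, then $C_{p,r,K}\,\varepsilon^{-2}n^{p/2}$ samples suffice for every $r>p$. For $p>2$, Vershynin [6] obtained the order $n^{p/2}$ from $4p$ moments. For $p=2$, Tikhomirov [7] obtained error $\sqrt{n/m}$ when $r>4$, and $(n/m)^{1-2/r}\log^4(m/n)$ when $2<r\le4$. Corollary 3 gives $\sqrt{n/m}$ for every $r>2$ and $m\ge n$.

**Corollary 4 (restricted isometry).** Let $\varphi_1,\dots,\varphi_n$ be a complex orthonormal system in $L_2(\mu)$ with $|\varphi_j|\le K$. Let $1\le s\le n$, $0<\varepsilon<1$ and
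$$m\ge C\varepsilon^{-2}K^2s\,\log(en/s)\,\log(eK^2s).$$
With probability at least $1-2e^{-cm\varepsilon^2/(K^2s)}$, every $s$-sparse unit vector $a\in\mathbb C^n$ satisfies
$$\Big|\frac1m\sum_i\Big|\sum_ja_j\varphi_j(\xi_i)\Big|^2-1\Big|\le\varepsilon .$$

At fixed $\varepsilon$ this order is not new: Burstein, Iosevich and Krause [8] proved it for flat orthogonal transforms, improving on Haviv and Regev [9]. Here it follows from the linear dependence on $\kappa$, with the factor $\varepsilon^{-2}$ and for all bounded orthonormal systems.

### Choosing the points cannot give a linear bound

Consider the discretization inequality
$$\Big|\frac1m\sum_{i=1}^m|f(x_i)|^p-\|f\|_{L_p}^p\Big|\le\varepsilon\|f\|_{L_p}^p\qquad(f\in X).\tag{7}$$
Under $\|f\|_\infty^2\le KN\|f\|_{L_2}^2$, well-chosen points remove the logarithm. Dai and Kosov obtain $O_{p,\varepsilon}(KN)$ points for $p\le2$ [10] and $O_{p,\varepsilon}((KN)^{p/2})$ points for $p>2$ [11]. Pellegrino and Teixeira [12] proved a weighted counterpart for $p>2$.

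Under $\|f\|_\infty^p\le KN\|f\|_{L_p}^p$, the bound (4) gives $O_{p,\varepsilon}(KN\log N)$ points, and one might expect $O_{p,\varepsilon}(KN)$ well-chosen points to suffice. This is false.

**Theorem 5.** For every $p>2$ there is $\varepsilon_p>0$ with the following property. For every $k$ there are $N$ and an $N$-dimensional space $X$ on a finite probability space such that $\|f\|_\infty^p\le2N\|f\|_{L_p}^p$ on $X$, and any points satisfying (7) with $\varepsilon=\varepsilon_p$, repetitions allowed, have $m\ge kN$.

Theorem 5 does not determine the growth of $m/N$, and it does not address unequal weights.

### Method

We regard the maximizing function as a random element of $F$ and reveal it through yes/no questions. Its conditional means form a martingale, so Pisier's inequality [13] pays for the entropy of the answers at all scales together. A contraction argument then treats each sample point once its size is known.

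The conditioning resembles correlation rounding [14]. The level decomposition and the use of a single potential are in the spirit of [9] and of the entropic descent of [8]. Lemma 7 is an adaptive form of the Ledoux–Talagrand contraction principle.

## 2. Preliminaries

**Equivalence of (2) and (3).** By the mean value theorem, (3) implies (2) with $R=1/(\sigma2^\sigma\kappa)$.

Conversely, assume (2), so that $R\le1$. Let $\|f\|=1\ge b=\|g\|$ and $d=\|f-g\|$. If $1-b\ge d/2$, the scalar Clarkson inequality gives
$$\frac{1+b^\sigma}2-\Big(\frac{1+b}2\Big)^\sigma\ge(d/4)^\sigma.$$
Otherwise $b>1/3$ and $\|f-g/b\|\ge d/2$. Writing $\frac{f+g}2=b\frac{f+g/b}2+\frac{1-b}2f$, we obtain
$$\Big\|\frac{f+g}2\Big\|\le\frac{1+b}2-\frac R3\Big(\frac d2\Big)^\sigma.$$
In both cases (3) holds with $\kappa=2^{\sigma+1}/R$. Note also that (3) passes to quotient norms.

**Martingales.** Let $f$ be a finitely valued random element of $X$. Applying (3) with $g=\mathbb Ef$, and then Jensen's inequality, gives
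$$\mathbb E\|f-g\|^\sigma\le2^{\sigma-1}\kappa\,(\mathbb E\|f\|^\sigma-\|g\|^\sigma).$$
Apply this conditionally and telescope. The differences $d_n$ of any finite martingale in the unit ball then satisfy
$$\sum_n\mathbb E\|d_n\|_\infty^\sigma\lesssim\kappa H^{\sigma/p},\qquad \sum_n\mathbb E\|d_n\|_\infty^p\lesssim\kappa H.\tag{8}$$
The second bound follows from the first because $\|d_n\|_\infty\le2H^{1/p}$.

**The three admissible values.** The first satisfies (i) because $\Phi^p\le H$. For the second, take an Auerbach basis $e_1,e_2,\dots$ of the image of $X$ in $L_p(\mu)$. Then $\Phi\le M^{1/p}\sum_j|e_j|$ almost everywhere, so $\int\Phi^p\le N^pM$. For the third, $1/\Lambda\le r/p-1$, and Hölder's inequality gives
$$\int(|f|^p/M)^{1+1/\Lambda}d\mu\le\Gamma^{\,r/((r-p)\Lambda)}\le e.$$

**Reductions.** To prove (5), we may assume that $M=1$, that $F$ is finite, and that $0\in F$.

We may also assume that $\Omega$ is finite. Indeed, choose a finite partition on whose cells each $f\in F$ has arbitrarily small oscillation. Replace all functions by their conditional expectations and use the quotient norm. Jensen's inequality preserves every hypothesis, and $Z$ changes arbitrarily little.

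These reductions are in force in Sections 3–6. Put
$$A=\kappa H,\qquad t_k=2^{-k}H^{1/p}\quad(k\ge0),\qquad \sigma'=\frac{\sigma}{\sigma-1}.$$
In case (i) set $L_k=\Lambda$. In case (ii) set $L_k=1+2\log_+(t_k^p)$. In both cases,
$$1\le L_k\le L_l\le(1+2p(k-l))L_k\qquad(l\le k).\tag{9}$$
We write $\operatorname{Ent}$ for Shannon entropy, $h$ for binary entropy, and $\operatorname{KL}$ for relative entropy.

## 3. One filtration for all scales

**Lemma 6.** Let $f\in F$ and $x_1,\dots,x_m\in\Omega$ be random elements on a finite probability space, with arbitrary dependence. There are a filtration $(\mathcal F_k)_{k\ge0}$, $\mathcal F_k$-measurable sets $I_k\subset\{1,\dots,m\}$, and numbers $c_k\ge0$ with the following properties, where $g_k=\mathbb E[f\mid\mathcal F_k]\in X$.

(a) For all $i,k$ and $u\ge t_k$,
$$\mathbb P\big(|f(x_i)-g_k(x_i)|>u\big)\le2\exp\big(-L_k(u/t_k)^p\big).$$

(b) $\sum_kt_k^p\big(c_k/L_k+\mathbb E|I_k|\big)\lesssim A$.

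(c) If the points are deterministic, then $\operatorname{Ent}(\mathcal F_k)=c_k$.

(d) If the points are independent with law $\mu$, then
$$\mathbb E\operatorname{KL}\Big(\operatorname{law}\big((x_i)_{i\notin I_k}\mid\mathcal F_k\big)\,\Big\|\,\mu^{\otimes(m-|I_k|)}\Big)\le c_k .$$

*Proof.* Start with the trivial partition and no marked indices. We refine the partition in stages $k=0,1,\dots$.

At stage $k$, consider a current atom $E$ and put $g=\mathbb E[f\mid E]$. Suppose that for some $i$, some sign and some $u\ge t_k$, the event $Y=\{\pm(f-g)(x_i)>u\}$ satisfies
$$\pi:=\mathbb P(Y\mid E)>\exp\big(-L_k(u/t_k)^p\big).$$
Split $E$ into $E\setminus Y$ and the sets $E\cap Y\cap\{x_i=x\}$, $x\in\Omega$. On the latter sets, mark $i$.

On each of these latter sets, the new conditional mean differs from $g$ by more than $u$ at the point $x$. In particular the split is proper, so only finitely many splits occur. End stage $k$ when none is available. Let $\mathcal F_k$ be generated by the resulting partition, and let $I_k$ be the set of marked indices. Then (a) holds.

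Let $\Delta_k$ be the sum of $\mathbb P(E)\pi u^p$ over the splits of stage $k$. The successive conditional means form a martingale, so (8) gives
$$\sum_k\Delta_k\lesssim A.$$
Let $c_k$ be the sum of $\mathbb P(E)h(\pi)$ over all splits through stage $k$. At a split of stage $l$,
$$h(\pi)\le\pi\log(e/\pi)\le2L_l\,\pi(u/t_l)^p.$$
Hence
$$c_k\le2\sum_{l\le k}L_l\Delta_lt_l^{-p},\qquad \mathbb E|I_k|\le\sum_{l\le k}\Delta_lt_l^{-p}.$$
Summing over $k$ with (9) proves (b).

For deterministic points every split is binary, so (c) is the chain rule for entropy.

For (d), follow the average relative entropy of the unmarked points. It starts at zero. Conditioning on whether $Y$ occurs raises it by a mutual information, which is at most $\mathbb P(E)h(\pi)$. Conditioning further on an unmarked $x_i$, and deleting that coordinate, cannot raise it, by the chain rule. If $i$ was already marked, then $x_i$ is constant on $E$ and this second operation does nothing. This proves (d). ∎

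## 4. Contraction at stopping times

**Lemma 7.** On a finite probability space, let $(\eta_a)$ be finitely many independent uniform signs, and let $f$ be a random element of $F$. Let $(\mathcal F_k)$ be any filtration, with stopping times $\tau_a\in\{0,1,\dots,\infty\}$. Fix points $x_a$, and $\ell_a$-Lipschitz functions $\phi_a:\mathbb R\to[-b_a,b_a]$. For any numbers $w_k>0$,
$$
\begin{aligned}
\mathbb E\sum_a\mathbf 1_{\{\tau_a<\infty\}}\eta_a\phi_a(f(x_a))\lesssim{}&\Big(\sum_kw_k\operatorname{Ent}(\mathcal F_k)\Big)^{1/2}\Big(\sum_{a,k}\frac{b_a^2}{w_k}\mathbb P(\tau_a=k)\Big)^{1/2}\\
&+\kappa^{1/\sigma}H^{1/p}\Big(\sum_a\ell_a^{\sigma'}\mathbb P(\tau_a<\infty)\Big)^{1/\sigma'}.
\end{aligned}
$$

*Proof.* We maintain an increasing sigma-field $\mathcal G$ and a $\mathcal G$-measurable set $J$ of remaining indices. Initially $\mathcal G$ is trivial and $J$ contains all indices. The deficit
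$$D=\mathbb E|J|\log2-\operatorname{Ent}(\eta_J\mid\mathcal G)$$
starts at zero and is always nonnegative.

At the start of stage $k$, adjoin $\mathcal F_k$ to $\mathcal G$. This raises $D$ by at most
$$\operatorname{Ent}(\mathcal F_k\mid\mathcal G)\le\operatorname{Ent}(\mathcal F_k\mid\mathcal F_{k-1}),$$
where $\mathcal F_{-1}$ is trivial. Then perform the following step for each $a$ in turn.

Let $E=\{\tau_a=k\}\in\mathcal G$. Put $J'=J\setminus\{a\}$ on $E$, and $J'=J$ elsewhere. Let $\mathcal G^+$ be generated by $\mathcal G$ and $\eta_{J'}$. Let $y$ be a conditional median of $f(x_a)$ given $\mathcal G^+$, and put
$$\beta_{k,a}=\mathbf 1_E\,\mathbb E[\eta_a\mid\mathcal G^+].$$
On $E$, let $\zeta$ be the sign of $f(x_a)-y$. Break ties by auxiliary randomization so that $\zeta$ is uniform given $\mathcal G^+$. Off $E$, put $\zeta=0$. Replace $(\mathcal G,J)$ by $(\mathcal G',J')$, where $\mathcal G'$ is generated by $\mathcal G$ and $\zeta$ only.

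Given $\mathcal G$, the variable $\zeta$ is independent of $\eta_{J'}$. Therefore $\operatorname{Ent}(\eta_{J'}\mid\mathcal G')=\operatorname{Ent}(\eta_{J'}\mid\mathcal G)$. By the chain rule, the step lowers $D$ by
$$\mathbb E\Big[\log2-h\Big(\frac{1+\beta_{k,a}}2\Big)\Big]\ge\frac12\mathbb E\beta_{k,a}^2.$$
The total increase of $D$ through stage $k$ is at most $\operatorname{Ent}(\mathcal F_k)$. Hence
$$\sum_a\mathbb E\beta_{k,a}^2\le2\operatorname{Ent}(\mathcal F_k).\tag{10}$$

Adding and subtracting $\phi_a(y)$ gives
$$\mathbb E\,\mathbf 1_E\eta_a\phi_a(f(x_a))\le b_a\mathbb E|\beta_{k,a}|+\ell_a\mathbb E\,\mathbf 1_E|f(x_a)-y|.$$
Put $d_{k,a}=\mathbb E[f\mid\mathcal G']-\mathbb E[f\mid\mathcal G]$. Since $\mathbb E[\zeta\mid\mathcal G^+]=0$,
$$\mathbb E\,\mathbf 1_E|f(x_a)-y|=\mathbb E\,\zeta f(x_a)=\mathbb E\,\zeta d_{k,a}(x_a)\le\mathbb E\,\mathbf 1_E\|d_{k,a}\|_\infty.$$

Now sum over $k$ and $a$; only finitely many steps are nontrivial. Bound the terms containing $\beta_{k,a}$ by Cauchy–Schwarz and (10). The $d_{k,a}$ are among the differences of a single martingale, so Hölder's inequality and (8) bound the remaining terms. ∎

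## 5. The Rademacher estimate

Fix $x_1,\dots,x_m\in\Omega$ and an integer $j_0\ge0$. Put $\nu_j(f)=\#\{i:|f(x_i)|>t_j\}$ and
$$W=\max_{f\in F}\sum_i|f(x_i)|^p,\qquad Q=\max_{f\in F}\sum_{j\ge j_0}t_j^pL_j\nu_{j+3}(f),\qquad U=\sum_i\sum_{j:\,t_{j+1}<\Phi(x_i)}t_j^pe^{-L_j}.$$

**Proposition 8.** For independent uniform signs $\eta_i$,
$$\mathbb E\max_{f\in F}\Big|\sum_i\eta_i\min\{|f(x_i)|,t_{j_0}\}^p\Big|\lesssim\sqrt{A(Q+U)}+A^{1/\sigma}(W+U)^{1/\sigma'}.$$

*Proof.* Since $0\in F$, dropping the outer absolute value costs a factor of at most $2$.

**Step 1: an independent sign for each layer.** Let
$$\phi_j(u)=\min\{|u|,t_j\}^p-\min\{|u|,t_{j+1}\}^p.$$
This function is bounded by $t_j^p$, is $pt_j^{p-1}$-Lipschitz, and vanishes for $|u|\le t_{j+1}$. The series $\sum_{j\ge j_0}\phi_j(u)$ converges uniformly to $\min\{|u|,t_{j_0}\}^p$. It therefore suffices to treat $j_0\le j\le j_1$ with a bound independent of $j_1$.

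For $|u|\ge|v|$, the nonnegative increments $\delta_j=\phi_j(u)-\phi_j(v)$ satisfy $\sum_j\delta_j\le3\max_j\delta_j$. To see this, let $j$ be the first index with $\delta_j>0$. If $\delta_l>0$ for some $l\ge j+2$, then
$$\delta_{j+1}=t_{j+1}^p-t_{j+2}^p\ge t_{j+2}^p\ge\sum_{l\ge j+2}\delta_l.$$

Maurer's vector contraction inequality [15] states that if $|\psi_i(f)-\psi_i(g)|^2\le\sum_j|\psi_{ij}(f)-\psi_{ij}(g)|^2$ for all $i,f,g$, then
$$\mathbb E\max_f\sum_i\eta_i\psi_i(f)\le\sqrt2\,\mathbb E\max_f\sum_{i,j}\eta_{ij}\psi_{ij}(f).$$
So it suffices to bound $\mathbb E\max_f\sum_a\eta_a\phi_j(f(x_i))$. Here $a=(i,j)$ ranges over pairs with $j_0\le j\le j_1$ and $t_{j+1}<\Phi(x_i)$, and the signs $\eta_a$ are independent.

Let $f$ be a maximizer, regarded as a function of these signs. Apply Lemma 6 to $f$ and the deterministic points $x_i$.

**Step 2: stopping times.** Fix $a=(i,j)$. For $l\ge0$ and an integer $n_0=n_0(p)$ chosen below, put
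$$k_l=j+n_0+l,\qquad \theta_l=\frac{l+1}{l+2}\,t_{j+1},\qquad u_l=\frac{t_{j+1}}{2(l+3)^2}.$$
Let $\tau_a$ be the first $k_l$ with $|g_{k_l}(x_i)|>\theta_l$, or $\infty$ if there is none. Let $G_l=\{|f(x_i)-g_{k_l}(x_i)|>u_l\}$.

Since $u_l/t_{k_l}=2^{n_0+l-2}/(l+3)^2$, we can choose $n_0$ so that
$$(u_l/t_{k_l})^p\ge2p(l+1)\big(1+2p(n_0+l)\big)\qquad\text{for all }l\ge0.$$
Lemma 6(a) and (9) then give
$$\mathbb P(G_l)\le2e^{-2L_j-2pl}.$$
We have $\theta_0-u_0\ge t_{j+3}$ and $\theta_l-\theta_{l-1}\ge u_l+u_{l-1}$. Therefore
$$\{\tau_a=k_0\}\subset\{|f(x_i)|>t_{j+3}\}\cup G_0,\qquad \{\tau_a=k_l\}\subset G_l\cup G_{l-1}\quad(l\ge1).$$
If $\tau_a=\infty$ and $|f(x_i)|>t_{j+1}$, then every $G_l$ occurs, which has probability zero. Thus $\phi_j(f(x_i))=0$ almost surely on $\{\tau_a=\infty\}$.

**Step 3: summation.** Apply Lemma 7 with $b_a=t_j^p$, $\ell_a=pt_j^{p-1}$ and $w_k=t_k^p/L_k$. By Lemma 6(b) and (c), $\sum_kw_k\operatorname{Ent}(\mathcal F_k)\lesssim A$.

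Write $q_a=\mathbb P(|f(x_i)|>t_{j+3})$. Since $b_a^2/w_{k_l}\le2^{p(n_0+l)}t_j^pL_j$, Step 2 gives
$$\sum_k\frac{b_a^2}{w_k}\mathbb P(\tau_a=k)\lesssim t_j^p(L_jq_a+e^{-L_j}),\qquad \mathbb P(\tau_a<\infty)\lesssim q_a+e^{-L_j}.$$
The first term in Lemma 7 is therefore $\lesssim\sqrt{A(Q+U)}$.

For the second term, use $(p-1)\sigma'\ge p$ and $\sum_jt_j^p\nu_{j+3}(f)\lesssim W$. These give
$$\sum_a\ell_a^{\sigma'}\mathbb P(\tau_a<\infty)\lesssim t_0^{(p-1)\sigma'-p}(W+U).$$
Finally, $\kappa^{1/\sigma}t_0\cdot t_0^{p-1-p/\sigma'}=A^{1/\sigma}$. ∎

## 6. Proof of Theorem 1

Now take $x_i=\xi_i$ in the definitions of $\nu_j,W,Q,U$. Symmetrization gives
$$m\,\mathbb EZ\le2\,\mathbb E\max_{f\in F}\Big|\sum_i\eta_i|f(\xi_i)|^p\Big|.\tag{11}$$

### Case (i)

Take $j_0=0$. Then
$$W\le m(1+Z),\qquad Q\lesssim\Lambda W,\qquad \mathbb EU\lesssim me^{-\Lambda}\int\Phi^p\,d\mu\le m.$$
For $z=\mathbb EZ$, Proposition 8, (11) and Jensen's inequality yield
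$$z\lesssim\sqrt{\alpha\Lambda(1+z)}+\alpha^{1/\sigma}(1+z)^{1/\sigma'}.$$
If $z\le1$, this gives $z\lesssim\sqrt{\alpha\Lambda}+\alpha^{1/\sigma}$. If $z>1$, it gives $z\lesssim\alpha\Lambda$. This proves (5).

### Case (ii)

Put $\theta=1/\Lambda$ and
$$T(b)=\max_{f\in F}\sum_{j:\,t_j^p\ge b}t_j^p\nu_j(f).$$
We first show that
$$\mathbb ET(b)\lesssim A\Lambda+m\max\{1,b\}^{-\theta/2}\qquad(b\ge0).\tag{12}$$
Since $T(0)\le T(1)+2m$, we may assume $b\ge1$.

Let $f$ attain $T(b)$, and apply Lemma 6 to $f$ and the random points $\xi_i$. Fix $j$ with $t_j^p\ge b$. Put $k=j+1$ and $O_k=\{x:|g_k(x)|>t_k\}$. An index counted by $\nu_j(f)$ satisfies $|f(\xi_i)-g_k(\xi_i)|>t_k$ or $\xi_i\in O_k$. Thus
$$\mathbb E\nu_j(f)\le2me^{-L_k}+\mathbb E|I_k|+\mathbb E\,\#\{i\notin I_k:\xi_i\in O_k\}.$$

On each atom of $\mathcal F_k$, apply the entropy inequality $\mathbb E_PV\le\operatorname{KL}(P\|P_0)+\log\mathbb E_{P_0}e^V$. Take $P_0$ to be the product measure and $V$ to be $\lambda$ times the last count. By Lemma 6(d) and $e^\lambda-1\le\lambda e^\lambda$, the expected count is at most
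$$c_k/\lambda+me^\lambda\,\mathbb E\mu(O_k).$$
Choose $\lambda=\theta L_k/4$. Since $t_k\ge1/2$, we have $e^{L_k}\asymp t_k^{2p}$. Multiply by $t_j^p$, sum over $j$, and use Lemma 6(b):
$$\mathbb ET(b)\lesssim\frac mb+A\Lambda+mb^{-\theta/2}\sum_kt_k^{p(1+\theta)}\,\mathbb E\mu(O_k).$$
The last sum is at most $2\int\mathbb E\sup_k|g_k(x)|^{p(1+\theta)}\,d\mu(x)$. Doob's inequality for each fixed $x$, followed by (ii), bounds it by $8e$. This proves (12).

In particular, $\mathbb EW\lesssim\mathbb ET(0)\lesssim A\Lambda+m$. If $\alpha\Lambda\ge1$, then (5) follows from $Z\le1+W/m$.

Suppose $\alpha\Lambda<1$. Put $B=(\alpha\Lambda)^{-2\Lambda}$, and let $j_0$ be the least index with $t_{j_0}^p\le B$. Truncating $|f|$ at $t_{j_0}$ changes the maximum in (11) by at most $2^pT(2^{-p}B)$. By (12), the expected change is $\lesssim A\Lambda$.

For the truncated sum we use Proposition 8. We have $\mathbb EW\lesssim m$. Also $U\lesssim m$, because $t_j^pe^{-L_j}\le\min\{t_j^p,t_j^{-p}\}$. For $j\ge j_0$,
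$$L_j=1+2\int_1^B\mathbf 1_{\{t_j^p\ge b\}}\frac{db}b.$$
Consequently, by (12),
$$\mathbb EQ\lesssim\mathbb ET(0)+\int_1^B\mathbb ET(8^{-p}b)\frac{db}b\lesssim m\Lambda+A\Lambda\log B\lesssim m\Lambda.$$
The last step uses $\alpha\Lambda\log(1/(\alpha\Lambda))\le1$. Proposition 8, (11) and Jensen's inequality now give (5).

### The probability estimate

Return to general $M$. Under (6), inequality (5) gives $\mathbb EZ\le\varepsilon M/2$. The centered functions $\pm(|f|^p-\int|f|^p)$ are bounded by $H$ and have variance at most $HM$. Bousquet's inequality [16] therefore gives, with probability at least $1-e^{-x}$,
$$Z\le\mathbb EZ+\sqrt{\frac{2x(HM+2H\,\mathbb EZ)}m}+\frac{Hx}{3m}.$$
Taking $x=m\varepsilon^2M/(25H)$ completes the proof. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Put $H_0=\mathbb E\max_i|Y_i|^p$. Apply Theorem 1 to the linear functionals of $Y\mathbf 1_{\{|Y|^p\le2H_0\}}$, with the Euclidean norm. The parameters are $\sigma=2$, $\kappa=M=1$, $H=2H_0$ and $\Lambda=r/(r-p)$. This gives the stated bound for the truncated vector.

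By Markov's inequality, with probability at least $1/2$ no $|Y_i|^p$ exceeds $2H_0$. Restricting the maximum to the events that exactly one of them does, we get
$$H_0\ge\frac m2\,\mathbb E|Y|^p\mathbf 1_{\{|Y|^p>2H_0\}}.$$
So truncation changes the expected error by at most $4H_0/m$. ∎

**Corollary 4.** Let $q'=2+\log(n/s)$, and let $q\in(1,2]$ be its conjugate exponent. On $\mathbb C^n=\mathbb R^{2n}$, put
$$\|a\|=(2s)^{1/2-1/q}\|a\|_{\ell_q^{2n}}.$$
Its unit ball contains all $s$-sparse Euclidean unit vectors. By the optimal $2$-convexity inequality for $\ell_q$ [17], it satisfies (3) with $\sigma=2$ and $\kappa=1/(q-1)=\log(en/s)$.

Hölder's inequality gives
$$\Big|\operatorname{Re}\sum_ja_j\varphi_j\Big|\le K(2n)^{1/q'}\|a\|_{\ell_q^{2n}}\le eK\sqrt{2s}\,\|a\|,$$
and the same holds for the imaginary part. Apply Theorem 1 to each part, using the quotient norm, with $F$ the image of the sparse unit vectors. Take $p=2$, $M=1$, $H=2e^2K^2s$, $\Lambda=\log(eH)$ and accuracy $\varepsilon/2$. ∎

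## 8. Lower bounds

### Proof of Theorem 2

Normalize $H=1$ and put $d=\lfloor\kappa/2\rfloor$. For finite sequences $u$, define
$$\|u\|_{(d)}^\sigma=\|u\|_\infty^\sigma+\frac1d\sum_x|u_x|^\sigma.$$
Since $\|u\|_{(d)}^\sigma\le2\sum_x|u_x|^\sigma$, Clarkson's inequality gives (3) with constant $2d\le\kappa$. We give one example for each of the two terms. In both, the unused mass of $\mu$ sits on an extra point where all functions vanish.

**The term $\sqrt{\alpha\Lambda}$.** Take $d$ groups of $q=\lfloor e^\Lambda\rfloor$ atoms, each atom of mass $M/d$. Use the norm $\|\cdot\|_{(d)}$ and $F=\{\frac12\mathbf 1_S:|S|\le d\}$. Then (1) and (i) hold.

The number $n_x$ of samples at an atom has mean $\lambda=mM/d\ge12\Lambda$. Put $y=\max\{3,(\log q)/9\}$, so that $3\le y\le\lambda/4$. In this range, the reverse Chernoff bound [18] for a binomial variable with success probability at most $1/2$ gives
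$$\mathbb P\big(n_x\ge\lambda+\sqrt{y\lambda}\big)\ge e^{-9y}.$$
Multinomial counts satisfy $\mathbb P(\text{all }n_x<t)\le\prod_x\mathbb P(n_x<t)$ [19]. Hence each group contains such an atom with probability at least an absolute constant. Choosing $S$ to contain one such atom from every group that has one gives
$$\mathbb EZ\gtrsim\frac dm\sqrt{y\lambda}\gtrsim M\sqrt{\alpha\Lambda}.$$

**The term $\alpha^{1/\sigma}$.** We adapt the perturbation in [1, Example 4.2]. Let $n=\lceil mM\rceil$ and $E=\{0,1,\dots,n\}$. Give $0$ mass $M/2$, and give each other point of $E$ mass $M/(2n)$. Put
$$\|f\|^\sigma=2^\sigma\Big(|f(0)|^\sigma+\big\|(f(x)-f(0))_{x=1}^n\big\|_{(d)}^\sigma\Big),$$
and let $F$ be the unit ball. Since $\Phi\le\mathbf 1_E$, conditions (1) and (i) hold, as does (3).

Let $S$ be the set of sampled points in $\{1,\dots,n\}$, and put $\delta=(d/n)^{1/\sigma}\le1$. Both $\frac14\mathbf 1_E$ and $\frac14(\mathbf 1_E+\delta\mathbf 1_S)$ lie in $F$. The empirical measure of $S$ exceeds $\mu(S)$ by at least $|S|/(2m)$. Subtracting the errors of these two functions gives
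$$2Z\ge4^{-p}\delta\,\frac{|S|}{2m}.$$
Since $\mathbb E|S|\ge(1-e^{-1/4})n$ and $\delta\gtrsim\alpha^{1/\sigma}$, we obtain $\mathbb EZ\gtrsim M\alpha^{1/\sigma}$. ∎

### Proof of Theorem 5

The construction uses the asymmetry of Birkhoff–James orthogonality in $\ell_p^2$. Let $u_0,u_1\in\ell_p^2$ be the unit vectors in the directions $(2^{p-1},-1)$ and $(1,2)$. Their norming functionals $w_0,w_1$ have directions $(2^{(p-1)^2},-1)$ and $(1,2^{p-1})$. Since $p>2$,
$$w_0(u_0)=w_1(u_1)=1,\qquad w_1(u_0)=0,\qquad c:=w_0(u_1)\in(0,1].$$
Put $\varepsilon_p=c^p/6$.

Fix $k\ge2$. By Ramsey's theorem, choose $n$ so that every two-colouring of the $(k-1)$-subsets of $\{1,\dots,n\}$ has a $k$-set whose $(k-1)$-subsets all have the same colour. Let $N=2^{n+1}$ and $p'=p/(p-1)$. For $|S|=k$ and $|T|=k-1$, define unit vectors
$$v_S^\pm=2^{-1/p}(1,\pm1)\otimes\bigotimes_{x=1}^nu_{\mathbf 1_S(x)}\in\ell_p^N,\qquad a_T=2^{-1/p'}(1,1)\otimes\bigotimes_{x=1}^nw_{\mathbf 1_T(x)}\in\ell_{p'}^N.$$
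Multiplying the pairings factor by factor gives
$$\langle a_T,v_S^+\rangle=c\,\mathbf 1_{\{T\subset S\}},\qquad \langle a_T,v_S^-\rangle=0.$$

Let $\Omega$ consist of:

- the coordinates $j=1,\dots,N$, each of mass $1/(2N)$;
- the $(k-1)$-sets $T$, each of mass $1/(2Nk)$;
- one point $*$ carrying the remaining mass.

Let $X$ consist of the functions $f_v$, $v\in\mathbb R^N$, given by $f_v(j)=v_j$, $f_v(T)=\langle a_T,v\rangle$ and $f_v(*)=0$. Then $\dim X=N$ and
$$\|f_v\|_\infty^p\le\|v\|_p^p\le2N\|f_v\|_{L_p}^p.$$

Suppose that $m$ points satisfy (7) with $\varepsilon=\varepsilon_p$. Let $m_S$ count, with multiplicity, those points that are sets $T\subset S$. The functions $f_{v_S^+}$ and $f_{v_S^-}$ have the same modulus at every coordinate $j$. Their $p$-th moments are $(1+c^p)/(2N)$ and $1/(2N)$. Subtracting the two instances of (7) gives
$$\Big|\frac{2N}m\,c^pm_S-c^p\Big|\le3\varepsilon_p=\frac{c^p}2.$$
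Thus $0<m_S\le3m/(4N)$ for every $S$.

Colour each $T$ according to whether it was sampled, and take a homogeneous $k$-set $S$. Since $m_S>0$, all $k$ of its $(k-1)$-subsets were sampled. Hence $k\le m_S\le3m/(4N)$, so $m\ge kN$. ∎
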